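# Long EF-equivalence without isomorphism: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $\lambda=\operatorname{cf}(\lambda)=\lambda^{\aleph_0}$, then some rigid model of cardinality $\lambda$ has two distinct elements which no Ehrenfeucht–Fraïssé game of length less than $\lambda$ tells apart. We give a short proof, using only parity and Fodor's lemma. It works for every regular uncountable $\lambda$.

## §0 Introduction

Väänänen asked whether ZFC provides non-isomorphic models of cardinality $\aleph_1$ which are equivalent in long countable Ehrenfeucht–Fraïssé games. In response, Shelah [Sh:836, Conclusion 1.12] proved the following under the additional hypothesis $\lambda=\lambda^{\aleph_0}$.

**Theorem.** *For every regular uncountable $\lambda$ there are a rigid model $M$ of cardinality $\lambda$ and elements $c_1\ne c_2$ of $M$ such that $(M,c_1)$ and $(M,c_2)$ are $\mathrm{EF}_{\alpha,\lambda}$-equivalent for all $\alpha<\lambda$.*

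Havlin and Shelah [HvSh:866] reworked the proof with vector spaces over $\mathbb Z/2$ and extended it to games along trees. Shelah [Sh:907] later obtained equivalent non-isomorphic models without cardinal arithmetic, in particular at $\aleph_1$. So the point of this note is the proof, not the weaker hypothesis. We cite [Sh:907] for its result only; the comparison of methods below is with the other two papers.

Those papers attach a group to each countable subset of $\lambda$ and obtain rigidity by analysing an inverse limit. The lengths of words are shown to stabilize, coherent generators are extracted, and these are glued into functions on $\lambda$ which cannot exist.

Here that analysis disappears. One family of conditions makes a non-trivial automorphism cover $\lambda\setminus\{0\}$ by bounded intervals, each labelled by an ordinal below it. A second family allows each label only finitely often below any point. By Fodor's lemma there is no such cover. The isomorphism player survives by laying down one interval in each move.

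Two ideas come from [Sh:836]: translations of groups serve as partial automorphisms, and the isomorphism player records the number of the move and the end of the current interval (the functions $g,h$ there). Turning parity conditions into a structure goes back to Cai, Fürer and Immerman [CFI] and, for rigid structures, to Gurevich and Shelah [GuSh]. We use the version with local solutions and compatibility found in [AMRSSV, §6]. Our use of finite sequences imitates the familiar device of multiplying a system of equations by all monomials.

The theorem is proved completely in §1. In [Sh:836, Claim 1.11(2)] a refinement is also stated, in which the length where equivalence first fails is prescribed. We recover it in §2, under the original hypothesis.

**0.1 Definition.** 1) Let $M_1,M_2$ be models with a common vocabulary, $\alpha$ an ordinal and $\lambda$ an infinite cardinal. The game $\mathrm{EF}_{\alpha,\lambda}(M_1,M_2)$ has one move for each $j<\alpha$. In move $j$:

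- (a) the player AIS names fewer than $\lambda$ elements of $M_1$ and of $M_2$;
- (b) the player ISO answers with a partial isomorphism $f_j$ from $M_1$ to $M_2$ which extends his earlier answers, has the named elements of $M_1$ in its domain, and has those of $M_2$ in its range.

ISO wins if he answers in every move.

2) The models are *$\mathrm{EF}_{\alpha,\lambda}$-equivalent* if ISO has a winning strategy. This implies $\mathrm{EF}_\alpha$-equivalence, where AIS names one element at a time.

3) A model is *rigid* if its only automorphism is the identity.

We quote just one result.

**0.2 Fact** (Fodor [Fo]). *If $\lambda$ is regular and uncountable, and $r(\xi)<\xi$ whenever $0<\xi<\lambda$, then $r$ is constant on an unbounded subset of $\lambda$.*

## §1 The case of regular uncountable $\lambda$

Fix a regular uncountable cardinal $\lambda$.

**1.1 Definition.** 1) A *tile* is a triple $t=(i,\beta,\gamma)$ with $i<\beta<\gamma<\lambda$. It has *label* $i$, *starts* at $\beta$ and *ends* at $\gamma$. It *covers* $\xi$ if $\beta\le\xi<\gamma$.

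2) $X$ is the set of all finite sequences of tiles, including the empty sequence $\langle\rangle$. We write $s^\frown t$ for $s$ followed by the tile $t$.

3) For $s\in X$, $0<\xi<\lambda$ and $i<\xi$, let
$$A_{s,\xi}=\{s\}\cup\{s^\frown t: t\text{ covers }\xi\},$$
$$B_{s,i,\xi}=\{s^\frown t: t\text{ has label }i\text{ and starts at or below }\xi\}.$$

**1.2 Definition.** 1) The family $\mathcal G$ consists of the following groups of functions into $\mathbb Z/2$, under pointwise addition:

- (a) for each $s\in X$, the two functions on $\{s\}$;
- (b) for each set $A_{s,\xi}$, the functions on it whose support is finite and of even size;
- (c) for each set $B_{s,i,\xi}$, the functions on it whose support is finite.

For $G\in\mathcal G$, let $D_G$ be the common domain of its members.

2) The model $M$ has universe $\bigcup\mathcal G$. It has a unary predicate for each $G\in\mathcal G$, and one binary relation: $p$ and $q$ are *compatible* if they agree on $\operatorname{Dom}(p)\cap\operatorname{Dom}(q)$. Addition is not in the vocabulary.

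3) $c_1$ and $c_2$ are the functions on $\{\langle\rangle\}$ with values $0$ and $1$ respectively.

There are $\lambda$ groups, each of size at most $\lambda$, and those in (a) already supply $\lambda$ elements. So $M$ has cardinality $\lambda$.

**1.3 Claim.** *$M$ is rigid.*

*Proof.* Let $f$ be an automorphism. It maps each group onto itself. In particular it permutes the two functions on $\{s\}$, so it adds to them a constant $y(s)\in\mathbb Z/2$. If $p\in M$ and $s\in\operatorname{Dom}(p)$, then $p$ is compatible with $p\restriction\{s\}$, so $f(p)$ is compatible with $f(p\restriction\{s\})$. Therefore
$$f(p)=p+y\restriction\operatorname{Dom}(p)\qquad\text{for all }p\in M.$$
Taking for $p$ the zero of $G$, we get $y\restriction D_G\in G$ for every $G\in\mathcal G$. It remains to show that $y=0$.

Suppose $y(s)=1$. By 1.2(1)(b), for each $0<\xi<\lambda$ there is a tile $t_\xi$ covering $\xi$ with $y(s^\frown t_\xi)=1$. Its label is less than $\xi$. By 0.2, the tile $t_\xi$ has the same label $i$ for unboundedly many $\xi$. Each tile covers a bounded set, so these include infinitely many distinct tiles. Take $\aleph_0$ of them, and take $\zeta<\lambda$ above their starts. Then $y\restriction B_{s,i,\zeta}$ has infinite support, contrary to 1.2(1)(c). $\square_{1.3}$

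**1.4 Claim.** *$(M,c_1)$ and $(M,c_2)$ are $\mathrm{EF}_{\alpha,\lambda}$-equivalent for every $\alpha<\lambda$.*

*Proof.* For $\delta<\lambda$, let $X_\delta$ be the set of sequences all of whose tiles start below $\delta$, and let
$$M^\delta=\{p\in M:\operatorname{Dom}(p)\subseteq X_\delta\}.$$
These submodels increase with $\delta$ and exhaust $M$. By regularity, any fewer than $\lambda$ elements lie in one of them.

During the play ISO builds an increasing continuous sequence of ordinals $\gamma_j$, beginning with $\gamma_0=1$. By regularity it stays below $\lambda$ at limits. In move $j$ he chooses $\gamma_{j+1}=\delta<\lambda$ above $\gamma_j$ and $\alpha$, so large that $M^\delta$ contains the named elements. He puts
$$t_j=(j,\gamma_j,\gamma_{j+1}).$$
This is a tile, since $0<\gamma_0$, and $j<\alpha<\gamma_j$ if $j>0$. Let $y_j:X\to\mathbb Z/2$ be the characteristic function of the set of all finite sequences from $\{t_k:k\le j\}$. ISO answers with
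$$f_j(p)=p+y_j\restriction\operatorname{Dom}(p)\qquad(p\in M^\delta).$$
The next three facts show that this is legal.

$(*)_1$ *If $G\in\mathcal G$ and $D_G\subseteq X_\delta$, then $y_j\restriction D_G\in G$.*

[Why? For $D_G=\{s\}$ there is nothing to check. The support of $y_j$ meets $B_{s,i,\xi}$ in at most one point, as the $t_k$ have distinct labels. Finally let $D_G=A_{s,\xi}$. This set contains $s^\frown(0,\xi,\xi+1)$, so $\xi<\delta$. By continuity, the intervals $[\gamma_k,\gamma_{k+1})$ for $k\le j$ partition $[1,\delta)$, so exactly one $t_k$ covers $\xi$. Hence the support of $y_j$ meets $A_{s,\xi}$ in $\{s,s^\frown t_k\}$ if $y_j(s)=1$, and misses it otherwise.]

$(*)_2$ *$f_j$ is an automorphism of $M^\delta$, and $f_j(c_1)=c_2$.*

[Why? Each group is contained in $M^\delta$ or disjoint from it, and by $(*)_1$ the map $f_j$ permutes each group of the first kind. It is its own inverse. Adding $y_j$ to two functions does not change whether they are compatible. Lastly, $y_j(\langle\rangle)=1$.]

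$(*)_3$ *If $k<j$, then $f_k\subseteq f_j$.*

[Why? Tiles chosen after move $k$ start at or above $\gamma_{k+1}$, so $y_j$ and $y_k$ agree on $X_{\gamma_{k+1}}$.] $\square_{1.4}$

**1.5 Conclusion.** *The Theorem holds. In particular, $(M,c_1)$ and $(M,c_2)$ are non-isomorphic models of cardinality $\lambda$ which are $\mathrm{EF}_{\alpha,\lambda}$-equivalent for all $\alpha<\lambda$. They are not $\mathrm{EF}_\lambda$-equivalent.*

*Proof.* The Theorem is 1.3 together with 1.4. An isomorphism between the two models would be an automorphism of $M$ moving $c_1$. In $\lambda$ moves AIS can name every element on both sides, and the union of ISO's answers would be such an isomorphism. $\square_{1.5}$

**1.6 Remark.** Two binary relations suffice as vocabulary. The groups in $\mathcal G$ are pairwise disjoint. Well-order them, and replace the unary predicates by the relation "the group of $p$ precedes the group of $q$". Well-orderings are rigid, so an automorphism still preserves each group. The maps $f_j$ preserve the new relation.

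## §2 The case of a prescribed length

Assume now that $\lambda=\operatorname{cf}(\lambda)=\lambda^{\aleph_0}$ and $0<\alpha^*\le\lambda$. We add groups which make ISO announce a bound for his labels, and then force the labels to grow. Finite sets count as countable.

**2.1 Definition.** 1) Fix $\ell:\lambda\to\alpha^*$ taking each value unboundedly often. The *colour* of a tile $(i,\beta,\gamma)$ is $\ell(\gamma)$. A sequence in $X$ is *good* if its tiles all have the same colour, and their labels are strictly increasing and less than that colour. The empty sequence is good.

2) Let $U$ be a non-empty countable set of good sequences, and let $0<\xi<\lambda$ be such that all tiles occurring in members of $U$ end at or below $\xi$. Then $H_{U,\xi}$ is the group of functions from $\bigcup_{s\in U}A_{s,\xi}$ to $\mathbb Z/2$ whose support

- (a) consists of good sequences;
- (b) meets each $A_{s,\xi}$, for $s\in U$, in a finite set of even size;
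- (c) is contained in $U\cup\{s^\frown t:s\in U,\ t\in F\}$ for some finite set $F$ of tiles.

3) The model $N$ is defined as in 1.2(2), after adding all the groups $H_{U,\xi}$ to $\mathcal G$.

**2.2 Claim.** *1) $N$ is rigid and has cardinality $\lambda$.*

*2) $(N,c_1)$ and $(N,c_2)$ are $\mathrm{EF}_{\alpha,\lambda}$-equivalent for every $\alpha<\alpha^*$.*

*3) They are not $\mathrm{EF}_{\alpha^*,\lambda}$-equivalent; indeed AIS has a winning strategy.*

*Proof.* 1) There are at most $\lambda^{\aleph_0}=\lambda$ new groups. By (c), each has size at most $\lambda\cdot2^{\aleph_0}=\lambda$. The proof of 1.3 applies unchanged.

2) ISO plays as in 1.4, also arranging that $\ell(\gamma_{j+1})=\alpha$. The domain of $H_{U,\xi}$ lies in $X_{\xi+1}$, so he can still absorb the named elements. Only $(*)_1$ for the new groups needs checking.

Suppose the domain of $H_{U,\xi}$ lies in $X_\delta$. As before, $\xi<\delta$ and exactly one $t_k$ covers $\xi$. On this domain the support of $y_j$ consists of the sequences $s$ and $s^\frown t_k$, for $s\in U$ with $y_j(s)=1$. This gives (b) and (c). The tiles of such an $s$ end at or below $\xi$, so they are among the $t_m$ with $m<k$. Hence $s^\frown t_k$ is good, which gives (a).

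3) AIS names only zeros of groups, all in $(N,c_1)$. The zeros are pairwise compatible, hence so are their images. So the union of the images obtained so far is a partial function $y$ on $X$, which grows during the play.

In move $0$ he names $c_1$ and the zero of $H_{\{\langle\rangle\},1}$. If ISO answers, then $y(\langle\rangle)=1$, so by (a) and (b) there is a good sequence $s_0$ of length one with $y(s_0)=1$. Let $\alpha<\alpha^*$ be its colour. AIS will ensure that an answer in move $j\le\alpha$ yields

$(*)$ a good sequence $s_j$ of colour $\alpha$, with last label at least $j$ and with $y(s_j)=1$.

For $j=\alpha$ there is no such sequence, so ISO must lose.

Let $0<j\le\alpha$. AIS takes $\xi<\lambda$ above the ends of all tiles of the $s_i$ for $i<j$. He takes a cofinal $C\subseteq j$ of order type $\operatorname{cf}(j)$, a singleton if $j$ is a successor. Let $\mathcal I$ be the family of non-empty initial segments of $C$, proper or not, which have a countable cofinal subset. For each $I\in\mathcal I$ he chooses such a subset $u_I$, and names the zero of $H_{U,\xi}$ for $U=\{s_i:i\in u_I\}$. This names fewer than $\lambda$ elements.

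Suppose ISO answers. Each $i\in C$ lies in $u_I$ for $I=C\cap(i+1)$. So by (a) and (b) there is a tile $t^i$ covering $\xi$ such that $s_i{}^\frown t^i$ is good and $y(s_i{}^\frown t^i)=1$. Let $h(i)$ be the label of $t^i$. Then $h(i)>i$. No tile of an earlier sequence $s_{i'}$ covers $\xi$, so by (c) the function $h$ takes only finitely many values on each $u_I$. If some $h(i)\ge j$, then $s_j=s_i{}^\frown t^i$ satisfies $(*)$.

Suppose instead that all $h(i)<j$. Then there is $I\in\mathcal I$ such that each $h(i)$, for $i\in I$, is at most some member of $I$. Indeed, if $\operatorname{cf}(j)\le\omega$, take $I=C$. Otherwise choose $i_0<i_1<\cdots$ in $C$ such that $i_{n+1}$ bounds $h$ on $C\cap(i_n+1)$, a set of size less than $\operatorname{cf}(j)$, and take $I=C\cap\sup_n i_n$. Now the largest value of $h$ on $u_I$ is at most some $i\in u_I$. This contradicts $h(i)>i$. $\square_{2.2}$

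## References

[AMRSSV] A. Atserias, L. Mančinska, D. E. Roberson, R. Šámal, S. Severini and A. Varvitsiotis, *Quantum and non-signalling graph isomorphisms*, J. Combin. Theory Ser. B 136 (2019), 289–328. arXiv:1611.09837.

[CFI] J.-Y. Cai, M. Fürer and N. Immerman, *An optimal lower bound on the number of variables for graph identification*, Combinatorica 12 (1992), 389–410.

[Fo] G. Fodor, *Eine Bemerkung zur Theorie der regressiven Funktionen*, Acta Sci. Math. (Szeged) 17 (1956), 139–142.

[GuSh] Y. Gurevich and S. Shelah, *On finite rigid structures*, J. Symbolic Logic 61 (1996), 549–562. arXiv:math/9411236.

[HvSh:866] C. Havlin and S. Shelah, *Existence of EF-equivalent non-isomorphic models*, Math. Log. Q. 53 (2007), 111–127. arXiv:math/0612245.

[Sh:836] S. Shelah, *A long EF-equivalence non isomorphic models*, arXiv:math/0404222 (April 2004); statement numbers refer to this version. Published as *On long EF-equivalence in non-isomorphic models*, Logic Colloquium '03, Lect. Notes Log. 24 (2006), 315–325.

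[Sh:907] S. Shelah, *EF-equivalent not isomorphic pair of models*, Proc. Amer. Math. Soc. 136 (2008), 4405–4412. arXiv:0705.4126.
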